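\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{{\mathbf F}_{q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sh}{\mathbf S}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{The Digit Principle for Differentiable and Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conrad's digit principle turns an orthonormal basis of the linear
continuous functions on $\FF[[\pi]]$ into an orthonormal basis of all
continuous functions. We show that it also carries over the description
of smoothness by decay of coefficients, and we give necessary and
sufficient conditions on the rate of decay for this to happen. The
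stronger principle holds for $C^r$ functions of every order, for Gevrey
functions, and for locally analytic functions. It fails for $C^\infty$
functions and for entire functions.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of a function in a good orthonormal basis show how smooth
the function is.

Take the Carlitz polynomials $\mathcal E_n$. Let $K=\FF((\pi))$ and
$\OO=\FF[[\pi]]$, with valuation $v$ and absolute value $|x|=q^{-v(x)}$.
By a theorem of Wagner \cite{wagner}, the continuous functions
$\OO\to K$ are the series $f=\sum a_n\mathcal E_n$ with $a_n\to0$. Yang
\cite{yang2,yang1} showed that $f$ is $r$ times continuously
differentiable, in the sense of divided differences, exactly when
$n^r|a_n|\to0$, and is locally analytic exactly when
$\liminf v(a_n)/n>0$.

The $\mathcal E_n$ are built from $\FF$-linear polynomials by digits. For
a sequence of functions $e=(e_j)_{j\ge0}$, its {\it digit extension} is
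$$
e_{[n]}=\prod_j e_j^{c_j},\qquad n=\sum_j c_jq^j,\quad 0\le c_j\le q-1.
$$
Let $C$ be the space of continuous functions $\OO\to K$ with the sup-norm,
and $L$ the subspace of $\FF$-linear ones. Conrad's digit principle
\cite[Theorem 1]{conrad} says that if $e$ is any orthonormal basis of $L$,
then the $e_{[n]}$ are an orthonormal basis of $C$. It reduces Wagner's
theorem to the linear case, and it does so for every basis. We ask whether
theorems like Yang's reduce to the linear case in the same generality.

A {\it weight} is a nondecreasing function
$\omega\colon[0,\infty)\to[1,\infty)$. For an orthonormal basis $e$ of
$L$, put
$$
C_\omega(e)=\Bigl\{\sum a_ne_{[n]} : v(a_n)-\omega(n)\to\infty\Bigr\},
$$
$$
C_{\{\omega\}}(e)=\bigcup_{\lambda>0}C_{\lambda\omega}(e),\qquad
C_{(\omega)}(e)=\bigcap_{\lambda>0}C_{\lambda\omega}(e).
$$
We omit $e$ when the $e_{[n]}$ are the Carlitz polynomials. Then
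$C_\omega$ consists of the functions whose distance to the polynomials of
degree $<n$ is $o(q^{-\omega(n)})$. For $\omega(x)=1+r\log_q(1+x)$ we write
$C_\omega=C^r$, for any real $r\ge0$. If $r>0$ this weight has
$C_{(\omega)}=C^\infty$. For $\omega(x)=1+x$, the class $C_{\{\omega\}}$ is
the locally analytic functions and $C_{(\omega)}$ is the entire functions.
The weights $1+x^\alpha$ with $0<\alpha<1$ give the Gevrey classes
$C_{\{\omega\}}$.

Let $\cC$ be one of $C_\omega$, $C_{\{\omega\}}$, $C_{(\omega)}$. We say
{\it the digit principle holds for $\cC$} if, for every orthonormal basis
$e$ of $L$,
$$
\cC(e)\cap L=\cC\cap L\quad\Longrightarrow\quad \cC(e)=\cC .
$$
That is, a coefficient test which is correct for linear functions is
correct for all functions. Conrad's theorem is the case of a bounded
weight. Our main results are the following.
\begin{itemize}
\item For concave $\omega$, Theorem \ref{banach} gives a necessary and
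sufficient condition for the principle to hold for $C_\omega$. In
particular it holds for $C^r$ for every $r\ge0$.
\item For any unbounded weight, it holds for $C_{\{\omega\}}$ if and only
if there is an $H$ such that $\omega(Hx)\ge2\omega(x)$ and
$\omega(Nx)\le HN\omega(x)$ for large $x$ and $1\le N\le\log x$ (Theorem
\ref{union}). In particular it holds for Gevrey and locally analytic
functions.
\item For every unbounded weight it fails for $C_{(\omega)}$ (Theorem
\ref{inter}). So it fails for $C^\infty$, although it holds for each $C^r$.
\end{itemize}
The one case we do not classify is $C_\omega$ for nonconcave $\omega$,
where we have only the sufficient condition in Corollary \ref{cr}. We also
remove the kernel hypothesis from Conrad's digit principle for subfields
(Theorem \ref{ortho}), and show that the analogue of our $C^r$ theorem in
characteristic $0$ is false for every $r>0$.

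Evrard \cite{evrard} extended Conrad's theorem to other domains and to
mixed radices, and Jeong \cite{jeong1,jeong2} applied it to shifts and
Cartier operators. These are principles for continuous functions.
Coefficient criteria for higher smoothness are known for polynomial bases,
by work of Amice \cite{amice}, Yang, and Bhargava \cite{bhargava};
Kochubei \cite{kochubei} treats linear functions in the Carlitz basis.
When $e_j$ is a polynomial of degree $q^j$, comparing degrees gives
$\cC(e)=\cC$ at once. For a general basis, multiplying out a product
produces $q$th powers $e_j^q$, which must be expanded again and may produce
further $q$th powers. Our task is to find how far these carries travel.

We use the following notation. The {\it places} of $n$ are the integers
$j_1\le\dots\le j_s$ with $n=\sum q^{j_i}$ and no value repeated $q$ times.
Their number is the digit sum $s(n)$, and $e_{[n]}=e_{j_1}\cdots e_{j_s}$.
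We set $\Omega_j=\omega(q^j)$ and $t^+=\max(t,0)$. A bar denotes reduction
mod $\pi$, and $p$ is the characteristic of $\FF$. Concave weights are
taken to be continuous at $0$.

\section{Background}

In a $K$-Banach space whose norms lie in $|K|$, a sequence in the unit ball
is an orthonormal basis if and only if its reduction is a basis of the
residual space \cite[Lemme I]{serre}. We use this criterion, and Conrad's
theorem, without further comment.

It is convenient to replace the Carlitz polynomials by the Fermat
polynomials (see \cite{cc}), defined by
\begin{equation}\label{fermat}
F_0=x,\qquad F_j^q=F_j+\pi F_{j+1}.
\end{equation}
Each $F_j$ is $\FF$-linear of degree $q^j$ and maps $\OO$ to $\OO$. By
induction on $j$,
\begin{equation}\label{local}
F_j(\pi^ht)\equiv(-1)^j\pi^{h-j}t \bmod \pi^{h-j+1}\OO[t]
\qquad(j\le h).
\end{equation}
Hence $\overline F_0,\dots,\overline F_{h-1}$ is a basis of the dual of
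$\OO/\pi^h$, and $F$ is an orthonormal basis of $L$. Since
$\deg F_{[n]}=n$, we have $C_\omega(F)=C_\omega$. Comparing leading
coefficients shows that
\begin{equation}\label{lead}
F_{k_1}\cdots F_{k_s}\in\pi^{(s-s(m))/(q-1)}F_{[m]}+\sum_{n<m}\OO F_{[n]},
\qquad m=\sum q^{k_i}.
\end{equation}
In particular the coefficient of $F_{[m]}$ has valuation at most $s$.

Inclusions between our classes can be read off from transition matrices.
Let $(x_n)$ and $(y_m)$ be orthonormal bases of a Banach space $E$, with
$x_n=\sum b_{nm}y_m$, and let $1\le\alpha_n\to\infty$. Let $E_\alpha(x)$ be
the set of $\sum a_nx_n$ with $v(a_n)-\alpha_n\to\infty$, and form
$E_{\{\alpha\}}(x)$ and $E_{(\alpha)}(x)$ as before.

\begin{lemma}\label{matrix}
{\rm(i)} $E_\alpha(x)\subset E_\alpha(y)$ if and only if each $x_n$ lies in
$E_\alpha(y)$ and there is a $D$ with $v(b_{nm})\ge\alpha_m-\alpha_n-D$ for
all $n,m$.

{\rm(ii)} $E_{\{\alpha\}}(x)\subset E_{\{\alpha\}}(y)$ if and only if there
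is a $B$ with $\alpha_m\le B(\alpha_n+v(b_{nm}))$ for all $n,m$.

{\rm(iii)} $E_{(\alpha)}(x)\subset E_{(\alpha)}(y)$ if and only if for each
$\lambda>0$ there is a $\mu$ with $v(b_{nm})\ge\lambda\alpha_m-\mu\alpha_n$
for all $n,m$.
\end{lemma}

\begin{proof}
The conditions are sufficient by the ultrametric inequality and
$v(b_{nm})\ge0$. For necessity, let $Y_{\lambda,D}$ be the closed
$\OO$-module of all $\sum c_my_m$ with $v(c_m)\ge\lambda\alpha_m-D$ for all
$m$. Consider the Banach space $E_\alpha(x)$ in (i) and (ii), and the
Fr\'echet space $E_{(\alpha)}(x)$ in (iii). It is covered by countably many
$Y_{\lambda,D}$, where $\lambda$ is $1$ in (i), varies in (ii), and is
prescribed in (iii). By Baire's theorem one of these modules contains a
neighborhood of $0$. So for some $\mu$ and $D'$ it contains every
$\pi^{\lceil\mu\alpha_n\rceil+D'}x_n$, with $\mu=1$ in (i) and (ii). The
inequalities follow, as $\alpha_n\ge1$.
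\end{proof}

We will apply this to $L$ with $\alpha_j=\Omega_j$ and to $C$ with
$\alpha_n=\omega(n)$. For an orthonormal basis $e$ of $L$ we always write
$$
e_j=\sum_k\beta_{jk}F_k,\qquad F_j=\sum_k\gamma_{jk}e_k .
$$

\section{Extending an Orthonormal Basis}

We begin with a statement about a single norm. Let $\cA_h$ be the algebra
of functions which on each coset $a+\pi^h\OO$ have the form
$f(a+\pi^ht)=\sum b_mt^m$ with $b_m\to0$. The norm of $f$ is the largest
$|b_m|$ that occurs.

\begin{theorem}\label{ortho}
Let $\cA$ be $C$ or $\cA_h$, let $\F_{q_0}$ be a subfield of $\FF$, and let
$\cA'$ be the space of $\F_{q_0}$-linear functions in $\cA$. A sequence in
$\cA'$ is an orthonormal basis of $\cA'$ if and only if its extension by
$q_0$-digits is an orthonormal basis of $\cA$.
\end{theorem}

For $\cA=C$, the ``only if'' part is \cite[Theorem 2]{conrad} without its
hypothesis on kernels. The proof is the usual Poincar\'e--Birkhoff--Witt
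argument; compare the monomial bases in \cite{poguntke}.

\begin{proof}
Suppose the $q_0$-digit extension $(f_n)$ of a sequence in $\cA'$ is an
orthonormal basis, and let $\sum a_nf_n\in\cA'$. By Lucas' congruence,
$f_n(x+y)=\sum\binom nm f_m(x)f_{n-m}(y)$. Additivity therefore gives
$a_0=0$ and $\binom nm a_n=0$ for $0<m<n$, so only powers of $p$ occur.
Since $f_n(\zeta x)=\zeta^nf_n(x)$ for $\zeta\in\F_{q_0}$, only powers of
$q_0$ occur. This proves the ``if'' part.

There is a sequence $E$ in $\cA'$ whose extension is an orthonormal basis.
Write $q=q_0^d$. For $\cA=C$ take $E_{dj+i}=F_j^{q_0^i}$ with $0\le i<d$,
whose extension is $(F_{[n]})$. For $\cA_h$ use this formula when $j<h$,
and set $E_{dh+i}=F_h^{q_0^i}$ for all $i\ge0$. The extension then consists
of the $F_{[n]}F_h^m$ with $n<q^h$. By (\ref{local}), these
$\overline F_{[n]}$ are a basis of the functions on $\OO/\pi^h$, and
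$\overline F_h$ has degree $1$ in $t$ on each coset. So the products reduce
to a basis of $\overline\cA$.

By the first paragraph $E$ is an orthonormal basis of $\cA'$. Let
$V=\overline{\cA'}$, and filter $\overline\cA$ by the spans of the products
of at most $s$ elements of $V$. As $V$ is closed under $q_0$th powers, the
$s$th step has as a basis the digit monomials of degree $\le s$ in the
$\overline E_j$. Thus the associated graded algebra is
$\Sym(V)/(\ell^{q_0}:\ell\in V)$. In characteristic $p$, this ideal is
generated by the $q_0$th powers of any basis of $V$. So the digit monomials
in any basis of $V$ are a basis of the graded algebra, and hence of
$\overline\cA$.
\end{proof}

\section{Differentiable Functions}

By a {\it family} we mean a finite set $\cP$ of pairs of integers
$(j_i,k_i)$ with $0\le j_i<k_i$ and the $j_i$ distinct. For $D\ge0$ put
$$
G_D(\cP)=\omega\Bigl(\sum q^{k_i}\Bigr)-\omega\Bigl(\sum q^{j_i}\Bigr)
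-\sum\max(1,\ \Omega_{k_i}-\Omega_{j_i}-D).
$$

\begin{theorem}[Digit Principle for a Weight]\label{banach}
Let $\omega$ be a concave weight. The digit principle holds for $C_\omega$
if and only if, for each $D\ge0$, the function $G_D$ is bounded above on
the set of all families.
\end{theorem}

Both statements are true for bounded $\omega$, so we assume $\omega$ is
unbounded.

We record carries as follows. A {\it forest from $n$ to $m$} is a finite
rooted forest in which each vertex $x$ has two levels $a(x),b(x)\ge0$,
subject to these rules.
\begin{itemize}
\item The levels $a(x)$ of the leaves are some of the places of $n$,
counted with multiplicity.
\item Every other vertex $x$, called {\it inner}, has exactly $q$ children,
and each child $y$ has $b(y)=a(x)-1$.
\item The levels $b(x)$ of the roots are exactly the places of $m$.
\end{itemize}
Given $D$, put $c(x)=(\Omega_{b(x)}-\Omega_{a(x)}-D)^+$. The {\it cost} of
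the forest is $I+\sum_xc(x)$, where $I$ is the number of inner vertices.

\begin{lemma}\label{forest}
Let $\omega$ be concave and unbounded, with every $G_D$ bounded above. For
each $D\ge0$ there is a $D^*$ such that every forest from $n$ to $m$ has
cost at least $\omega(m)-\omega(n)-D^*$.
\end{lemma}

\begin{proof}
We may suppose $n\ge1$. If a child $y$ of $x$ has $b(y)<a(y)$, then
$a(x)\le a(y)$. Replacing the tree at $x$ by the tree at $y$, with $b(y)$
reset to $b(x)$, removes vertices and does not raise the cost. So we may
suppose $a(y)\le b(y)$ whenever $y$ is not a root.

Fix the following constants, which depend only on $q$, $\omega$ and $D$.
Let $D_0=D+1$, choose an integer $h$ with $q^{h-1}\ge2D_0$, and put
$$
D_1=(q+2)^h(h+1)D_0,\qquad D_2=(q+1)^4D_1 .
$$
Choose a positive integer $N>\sup G_{D_2+1}$, and put $A=2ND_2$.

{\it Step 1: splitting the weight.} Let $\omega'$ be the right derivative
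and $\sigma_\infty$ its limit at $\infty$. The function
$\omega(x)-\sigma_\infty x$ is unbounded. Indeed, if its values were in
$[0,B]$ then $\sigma_\infty>0$, and a family of $s$ pairs $(j,j+1)$ with
$j$ large would have $G_{B+1}\ge s-B$. By continuity there is therefore a
$\sigma>\sigma_\infty$, depending on $n$, such that
$$
S(x)=\int_x^\infty(\omega'-\sigma)^+\qquad\text{satisfies}\qquad S(n)=A.
$$
Put $\psi(x)=\int_0^x\min(\omega',\sigma)$. Then
\begin{equation}\label{split}
\omega(y)-\omega(x)=\psi(y)-\psi(x)+S(x)-S(y).
\end{equation}
The function $\psi$ is nondecreasing and subadditive, and
$\psi(x)\le\sigma x$ with equality if $S(x)>0$. The function $S$ is
nonincreasing and convex. Writing $S_j=S(q^j)$, convexity gives
\begin{equation}\label{convex}
S_j-S_{l+1}\le(q+1)(S_j-S_l)\qquad(l>j).
\end{equation}

{\it Step 2: weak levels.} Call $j$ {\it weak} if $q^j\le n$ and there is a
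$t>j$ with $\psi(q^t)>1/(2q)$ and $S_j-S_t\le D_1$. We claim there are
fewer than $N$ weak levels.

Suppose $j_1,\dots,j_N$ are distinct and weak, with corresponding $t_i$.
Put $k_i=t_i+4$ and $z_i=\sigma(q^{k_i}-q^{j_i})$. Then $z_i>q^3/4\ge2$,
and $S_{j_i}-S_{k_i}\le D_2$ by (\ref{convex}). Let $k_1$ be the largest
$k_i$, and let $X=\sum q^{k_i}$. By convexity,
$$
S(X)\ge S_{j_1}-D_2\,\frac{X-q^{j_1}}{q^{k_1}-q^{j_1}}>A-2ND_2=0 .
$$
Now (\ref{split}) gives $\omega(X)-\omega(\sum q^{j_i})\ge\sum z_i$ and
$\Omega_{k_i}-\Omega_{j_i}\le z_i+D_2$. So this family has
$G_{D_2+1}\ge\sum z_i-\sum(z_i-1)=N$, a contradiction.

{\it Step 3: gains.} Put $P_j=\psi(q^j)$ if this exceeds $1/(2q)$, and
$P_j=0$ otherwise. By subadditivity,
$$
P_{j+1}\le qP_j+\tfrac12,\qquad
\psi(m)\le\tfrac12+\sum_{\rm roots}P_{b(x)} .
$$
(For the second bound, let $j$ be the largest place of $m$ with $P_j=0$, if
there is one. The places $\le j$ contribute less than $q^{j+1}$ to $m$.)
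Also $\sum_{\rm leaves}P_{a(x)}\le\sigma n=\psi(n)$. Define the {\it gain}
of a vertex by $g(x)=P_{b(x)}-P_{a(x)}-c(x)$. Summing over the forest and
using (\ref{split}), we get
\begin{equation}\label{total}
\omega(m)-\omega(n)-{\rm cost}\le A+\tfrac12-\tfrac12I+\sum_xg(x).
\end{equation}
Also by (\ref{split}),
\begin{equation}\label{gain}
g(x)\le D_0-(S_{a(x)}-S_{b(x)}).
\end{equation}
If $g(x)>0$, then $b(x)>a(x)$, $\psi(q^{b(x)})>1/(2q)$, and $g(x)\le D_0$.

{\it Step 4: counting.} The {\it depth} of a vertex is its distance to the
nearest leaf of its subtree. A vertex of depth $\ge i+1$ has $q$ children
of depth $\ge i$. So at most $I/q^{h-1}$ vertices have depth $\ge h$, and
their positive gains add up to at most $I/2$.

Let $x$ have positive gain and depth $u<h$. Choose a path
$y_0,\dots,y_u=x$ going up from a leaf. If some $y_i$ has
$g(y_i)\le-hD_0$, we charge $g(x)$ to $y_i$. A vertex is charged fewer than
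$h$ times, so its negative gain absorbs all of these charges.

Otherwise (\ref{gain}) gives $S_{a(y_i)}-S_{b(y_i)}\le(h+1)D_0$ all along
the path. Let $y_i$ be the first vertex with $a(y_i)<b(y_i)$, and put
$j=a(y_i)=a(y_0)+i$. Going up the rest of the path and applying
(\ref{convex}) at each carry, we find $S_j-S_{b(x)}\le D_1$. So either $j$
is weak or $q^j>n$. Since $j-h<a(y_0)\le j$ and $q^{a(y_0)}\le n$, Step 2
leaves at most $Nh$ possible values of $a(y_0)$. Hence there are at most
$qNh$ such leaves, and at most $qNh^2$ such vertices $x$.

Thus $\sum g(x)\le I/2+qNh^2D_0$, and (\ref{total}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Suppose every $G_D$ is bounded above and $C_\omega(e)\cap L=C_\omega\cap L$.
By Lemma \ref{matrix} there is a $D'\ge0$ such that $v(\beta_{jk})$ and
$v(\gamma_{jk})$ are at least $(\Omega_k-\Omega_j-D')^+$. By (\ref{fermat}),
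\begin{equation}\label{carry}
e_j^q=e_j+\pi\rho_{j+1},\qquad
\rho_{j+1}=\sum_k\frac{\beta_{jk}^q-\beta_{jk}}{\pi}F_k
+\sum_k\beta_{jk}^qF_{k+1}.
\end{equation}
Concavity gives $\Omega_{k+1}-\Omega_{j+1}\le q(\Omega_k-\Omega_j)$ for
$k\ge j$. It follows that $\rho_{j+1}$ lies in $C_\omega\cap L$, and that
its $F_k$-coefficient has valuation at least
$(\Omega_k-\Omega_{j+1}-qD'-1)^+$. Put $D=(q+1)D'+1$. Then the
$e_b$-coefficient of $F_a$, and that of $\rho_a$, has valuation at least
$(\Omega_b-\Omega_a-D)^+$. Call the difference the {\it excess} of the
coefficient. For fixed $a$ the excess tends to $\infty$ with $b$, because
$F_a$ and $\rho_a$ lie in $C_\omega(e)$.

Expand each factor of $F_{[n]}=F_{j_1}\cdots F_{j_s}$ in the basis $e$. To
a term of the product attach $s$ isolated vertices, recording the choice of
$e_b$ from $F_a$ by the levels $a,b$. As long as a term has $q$ equal
factors $e_l$, replace their product using (\ref{carry}). In the summand
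$e_l$, keep one of the $q$ corresponding trees and discard the others. In
the summand $\pi\rho_{l+1}$, expand $\rho_{l+1}$, and for its term in $e_b$
join the $q$ trees under a new vertex with levels $l+1,b$.

Each replacement lowers the number of factors, so the process stops. Each
final term is a multiple of some $e_{[m]}$ and comes with a forest from $n$
to $m$. Its valuation is at least the cost of the forest plus the total
excess of the coefficients used. At most $2s$ coefficients are used, so
only finitely many terms have total excess below a given bound. By Lemma
\ref{forest}, the $e_{[m]}$-coefficient of $F_{[n]}$ has valuation at least
$\omega(m)-\omega(n)-D^*$, and $F_{[n]}\in C_\omega(e)$. Lemma \ref{matrix}
gives $C_\omega\subset C_\omega(e)$. The reverse inclusion is proved by
expanding $e_{[n]}$ in the same way, with (\ref{fermat}) in place of
(\ref{carry}).

Conversely, suppose some $G_D$ is not bounded above. By concavity $G_D$ is
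subadditive under partitions of a family, and a single pair has
$G_D\le D$. So deleting the pairs with $j_i<J$ lowers $G_D$ by at most
$JD$. The graph with edges $\{j_i,k_i\}$ has no cycle, since the least
vertex of a cycle would occur twice among the $j_i$. Color it properly with
two colors, and split the family by the color of $j_i$. One part retains at
least half of $G_D$, and in it no first coordinate is also a second
coordinate. Thus there are families $\cP_\nu$ with this last property,
lying in disjoint intervals, such that $G_D(\cP_\nu)\to\infty$.

For $(j,k)\in\bigcup\cP_\nu$ put $e_j=F_j+\pi^dF_k$, where
$d+1=\lfloor\max(1,\Omega_k-\Omega_j-D)\rfloor$. For all other $j$ put
$e_j=F_j$. The inverse substitution is $F_j=e_j-\pi^de_k$. So $e$ is an
orthonormal basis of $L$, and $C_\omega(e)\cap L=C_\omega\cap L$ by Lemma
\ref{matrix}. Let $n=\sum q^{j_i}$ and $m=\sum q^{k_i}$, summed over
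$\cP_\nu$. By (\ref{lead}) the $F_{[m]}$-coefficient of $e_{[n]}$ has
valuation at most
$$
\sum(d_i+1)\le\omega(m)-\omega(n)-G_D(\cP_\nu).
$$
Hence $C_\omega(e)\not\subset C_\omega$, again by Lemma \ref{matrix}.
\end{proof}

\begin{corollary}\label{cr}
The digit principle holds for $C_\omega$ whenever $\omega(qx)-\omega(x)$ is
bounded, whether or not $\omega$ is concave. In particular it holds for
$C^r$ for every real $r\ge0$. For $\omega(x)=1+\lambda x^\alpha$ with
$\lambda>0$, it holds if $0<\alpha<1$ and fails if $\alpha=1$.
\end{corollary}

\begin{proof}
Suppose $\omega(qx)\le\omega(x)+B$. The concave weight
$y\mapsto\inf_{x\ge1}(\omega(x)+B+By/x)$ differs from $\omega$ by a bounded
amount. So after enlarging $B$ we may assume $\omega$ is concave. In a
family of $s$ pairs let $k_1$ be the largest $k_i$. Then
$\omega(\sum q^{k_i})\le\Omega_{k_1}+B\lceil\log_qs\rceil$ and
$\omega(\sum q^{j_i})\ge\Omega_{j_1}$. So
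$G_D\le D+B\lceil\log_qs\rceil-(s-1)$, which is bounded above.

Let $\omega=1+\lambda x^\alpha$ with $\alpha<1$. Change $q^{j_i}$ to
$q^{k_i}$ one term at a time, starting with the largest $k_i$. The first
change contributes at most $D$ to $G_D$. Since
$\omega'(y+x)\le2^{\alpha-1}\omega'(x)$ for $y\ge x$, each later one
contributes at most $D-(1-2^{\alpha-1})(\Omega_{j_i+1}-\Omega_{j_i})$. This
is positive for only finitely many values of $j_i$. For $\alpha=1$ we saw
in Step 1 above that some $G_D$ is unbounded.
\end{proof}

\section{Locally Analytic Functions}

The principle fails for each weight $1+\lambda x$, but it holds for the
union of the corresponding spaces. No concavity is needed in the general
result.

\begin{theorem}[Digit Principle for a Union]\label{union}
Let $\omega$ be an unbounded weight. The digit principle holds for
$C_{\{\omega\}}$ if and only if there is an $H$ such that, for all large
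$x$,
\begin{itemize}
\item[(a)] $\omega(Hx)\ge2\omega(x)$,
\item[(b)] $\omega(Nx)\le HN\omega(x)$ for $1\le N\le\log x$.
\end{itemize}
In particular it holds for the Gevrey classes and for locally analytic
functions.
\end{theorem}

Condition (b) is automatic for concave weights. Condition (a) also occurs
in the theory of ultradifferentiable functions of a real variable
\cite{bmm}. We prove sufficiency here and necessity in the next section.

Assume (a), (b), and $C_{\{\omega\}}(e)\cap L=C_{\{\omega\}}\cap L$.
Constants implied by $\ll$ depend only on $q$, $\omega$ and $e$. We first
approximate $e$ by a polynomial basis. The staggered blocks in the proof
are suggested by Strang's factorization of banded matrices \cite{strang},
and the closing estimate is the one used for Conway's soldiers \cite{bcg}.

\begin{lemma}\label{approx}
There are a constant $B_1$ and an orthonormal basis $u$ of $L$, consisting
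of polynomials, with these properties.
\begin{itemize}
\item[(i)] Each $e_j-u_j$ lies in
$\cN=\{\sum d_kF_k:\Omega_k\le B_1v(d_k)\text{ for all }k\}$.
\item[(ii)] A polynomial of degree $X$ is a combination of the $u_{[m]}$
with $m\ll X$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{matrix} there is a $B_0\ge1$ with
$\Omega_k\le B_0(\Omega_j+v(\beta_{jk}))$, and likewise for $\gamma_{jk}$.
By (a) there is an integer $c\ge1$ with $\Omega_{j+c}\ge2B_0\Omega_j$ for
all $j$. For $k\ge j+c$ and any $l$ we then have
$$
\Omega_k\le2B_0v(\beta_{jk}),\qquad \Omega_k\le2B_0v(\gamma_{jk}),\qquad
\Omega_l\le2B_0^2\,v(\gamma_{jk}\beta_{kl}).
$$
Take $B_1=2B_0^2$. Then $\cN$ is a closed $\OO$-module whose elements
vanish mod $\pi$. Let $U_k$ and $V_k$ be the $\OO$-spans of the $e_j$ and of
the $F_j$ with $j<k$. The inequalities give
$$
U_k\subset V_{k+c}+\cN,\qquad V_k\subset U_{k+c}+\cN .
$$

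Put $Z_i=V_{ic}$ for odd $i$ and $Z_i=U_{ic}$ for even $i$, so that
$\overline Z_1\subset\overline Z_2\subset\cdots$. For $(i-1)c\le j<ic$
choose $w_j\in Z_i$ in such a way that the $\overline w_j$ with $j<ic$ are
a basis of $\overline Z_i$. Choose also an element of $Z_{i+1}$ congruent
to $w_j$ mod $\cN$. Of these two elements, call the one chosen from a $U$
module $w_j'$, and the one chosen from a $V$ module $w_j''$. By Nakayama's
lemma, the $w_j'$ with $j<ic$ are a basis of $U_{ic}$ when $i$ is even, and
the $w_j''$ with $j<ic$ are a basis of $V_{ic}$ when $i$ is odd.

So $w_j'\mapsto w_j''$ defines an isomorphism
$\bigcup U_k\to\bigcup V_k$ which is the identity mod $\cN$. It maps
$U_{ic}$ into $V_{(i+1)c}$ for even $i$, and its inverse maps $V_{ic}$ into
$U_{(i+1)c}$ for odd $i$. Let $u_j$ be the image of $e_j$. Then (i) holds,
and $u$ is an orthonormal basis since $\overline u_j=\overline e_j$.
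Moreover $u_j\in V_{j+3c}$, and $F_j$ is a combination of the $u_l$ with
$l<j+3c$. By (\ref{fermat}), $u_j^q$ is a combination of the $u_l$ with
$l<j+6c$.

Put $\theta=q^{1/(6c)}$, and give the monomial $u_{l_1}\cdots u_{l_s}$ the
size $\sum\theta^{l_i}$. Replacing $u_j^q$ by its expansion never increases
size. If $n<q^k$, then $F_{[n]}$ is a combination of monomials of size at
most $(q-1)\sum_{j<k}\theta^{j+3c}<\theta^{k+c'}$, where the integer $c'$
depends only on $c$ and $q$. Hence $F_{[n]}$ involves only the $u_{[m]}$
with $m<q^{k+c'}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{union}]
Let $n\ge1$ have places $j_i$. Condition (a) gives
$\sum\Omega_{j_i}\ll\omega(n)$, and (b) gives $\omega(qx)\ll\omega(x)$. We
claim that
\begin{equation}\label{subadd}
\omega(X)\ll\omega(n)+\sum_{i=1}^s\Omega_{k_i}
\qquad\text{if } X=\sum_{i=1}^sq^{k_i}\text{ and } s\le s(n).
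\end{equation}
We may assume $X$ is large and $X\ge n$, so $s\ll\log X$. The terms with
$q^{k_i}\ge X/(2s)$ add up to at least $X/2$. For each of them
$X/q^{k_i}\ll\log q^{k_i}$, so (b) gives
$(q^{k_i}/X)\,\omega(X)\ll\Omega_{k_i}$. Summing proves (\ref{subadd}).

Let $\cM_n\subset C$ be the closed $\OO$-span of the functions
$$
aF_{k_1}\cdots F_{k_s}\quad\text{with}\quad a\in\OO,\quad s\le s(n),\quad
\sum\Omega_{k_i}\le B(\omega(n)+v(a)).
$$
We fix $B\ge B_1$, independent of $n$, so large that $F_{[n]}$ and
$e_{[n]}$ lie in $\cM_n$. This is possible by the bounds on
$\sum\Omega_{j_i}$ and on $\beta_{jk}$. By (\ref{subadd}) and Lemma
\ref{approx}(ii), if $b$ is the coefficient of $F_{[m]}$ or of $u_{[m]}$ in
an element of $\cM_n$, then
\begin{equation}\label{coef}
\omega(m)\ll\omega(n)+v(b).
\end{equation}
Applied to $e_{[n]}$, this gives $C_{\{\omega\}}(e)\subset C_{\{\omega\}}$
by Lemma \ref{matrix}.

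Let $T$ be the isometry of $C$ with $Tu_{[m]}=e_{[m]}$. The
$e_{[m]}$-coefficient of $F_{[n]}$ is the $u_{[m]}$-coefficient of
$T^{-1}F_{[n]}$. So the reverse inclusion will follow from (\ref{coef}) if
$T^{-1}$ preserves $\cM_n$. As $\|T-1\|<1$, we have $T^{-1}=\sum(1-T)^i$,
and it is enough to show that $T$ preserves $\cM_n$.

For this we use a Taylor formula. Put $\delta_j=e_j-u_j$. The $u_{[m]}$ are
a basis of $K[x]$, so there is a linear map $R\colon K[x]\to C$ with
$Ru_{[m]}=\delta_{[m]}$. If $f$ is a polynomial and
$f(x+y)=\sum f_i(x)f_i^*(y)$ in $K[x,y]$, then
$$
Tf=\sum f_i\cdot R(f_i^*).
$$
Indeed both sides are linear in $f$, and for $f=\prod u_j^{c_j}$ with all
$c_j<q$ the right side is $\prod(u_j+\delta_j)^{c_j}$. Since the $F_k$ are
additive, we obtain
$$
T(F_{k_1}\cdots F_{k_s})=\sum_{J\subset\{1,\dots,s\}}\
\prod_{i\notin J}F_{k_i}\cdot R\Bigl(\prod_{i\in J}F_{k_i}\Bigr).
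$$
Carrying only lowers the number of factors, so the product over $J$ is an
$\OO$-combination of $u_{[m]}$ with $s(m)\le\#J$. Its image under $R$ is an
$\OO$-combination of products of at most $\#J$ elements of $\cN$. Expand
these in the basis $F$. Each new factor $F_k$ comes with a scalar $d_k$
satisfying $\Omega_k\le Bv(d_k)$, and the number of factors stays at most
$s$. Hence $T\cM_n\subset\cM_n$.
\end{proof}

\section{Counterexamples}

The remaining negative results come from one construction. Many factors are
moved to a single level, where they carry. The digits that result are moved
to a higher level, and so on.

Let $a,M\ge1$. Put $N_1=q^a$, and let $N_{i+1}$ be the least multiple of
$q$ with digit sum $N_i$. Then $N_{i+1}<q^{N_i+1}$, and smaller multiples
of $q$ have smaller digit sum. A {\it relay} consists of $a$, $M$, and
integers
$$
l_1>\dots>l_{M+1}\ge0,\qquad d_1,\dots,d_M\ge0,\qquad
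\text{with } l_i-l_{i+1}>N_i .
$$
It occupies the interval $[l_{M+1},l_1+a]$. Its {\it start} is
$\Omega_{l_M}$, its {\it end} is $\Omega_{l_1+a}$, and its {\it price} is
$\sum_{i\le M}N_i(d_i+1)$. Given relays occupying disjoint intervals, put
$$
e_j=F_j-\pi^{d_i}F_{l_i}\qquad(l_{i+1}<j\le l_{i+1}+N_i,\quad 1\le i\le M)
$$
for each relay, and $e_j=F_j$ for all other $j$. The inverse substitution
is $F_j=e_j+\pi^{d_i}e_{l_i}$, so $e$ is an orthonormal basis of $L$.

\begin{lemma}\label{relay}
For each relay there is an $n<q^{l_M}$ such that the coefficient of
$e_{l_1+a}$ in $F_{[n]}$ has valuation at most the price.
\end{lemma}

\begin{proof}
Let $\Lambda$ be this coefficient functional for the basis $(e_{[m]})$. The
$e_j$ with $j\ge l$ have the same span as the $F_j$ with $j\ge l$, and this
span is closed under $q$th powers. So the expansion of $F_l^N$ in either
digit basis involves only indices divisible by $q^l$. In particular
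$\Lambda(e_{[m]}F_{l_i}^N)=0$ for $0<m<q^{l_i}$. Substituting
$F_j=e_j+\pi^{d_i}F_{l_i}$ and $F_{l_{i+1}}=e_{l_{i+1}}$, we get for
$k<q^{N_i+1}$
\begin{equation}\label{stage}
\Lambda\bigl(F_{[kq^{l_{i+1}}]}\bigr)=
\begin{cases}
\pi^{d_is(k)}\Lambda\bigl(F_{l_i}^{s(k)}\bigr)&\text{if }q\mid k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

We claim that for $1\le i\le M$ we have $\Lambda(F_{l_i}^N)=0$ when
$N<N_i$, and
$$
v\bigl(\Lambda(F_{l_i}^{N_i})\bigr)\le N_i+\sum_{t<i}N_t(d_t+1).
$$
For $i=1$ this follows from (\ref{lead}), since $e_j=F_j$ for
$l_1\le j\le l_1+a$. For the inductive step, let $N\le N_{i+1}$ and expand
$F_{l_{i+1}}^N$ in the $F_{[kq^{l_{i+1}}]}$ with $k\le N$. By (\ref{stage}),
$\Lambda$ kills every term except the one with $k=N=N_{i+1}$. The
coefficient of that term has valuation at most $N_{i+1}$ by (\ref{lead}).
This proves the claim. Now use (\ref{stage}) with $i=M$ and
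$k=q+q^2+\dots+q^{N_M}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{union}]
By Lemmas \ref{matrix}(ii) and \ref{relay}, the principle fails if there is
a sequence of relays on disjoint intervals such that
$$
\Omega_{l_i}\ll\Omega_{l_{i+1}}+d_i\ \text{ uniformly},\qquad
\frac{\rm end}{{\rm start}+{\rm price}}\to\infty .
$$
In each case below $l_{M+1}$ can be made to tend to $\infty$, so a
subsequence has disjoint intervals.

Suppose $\Omega_{l+a}/(q^a\Omega_l)$ is unbounded over the pairs with
$a\ge1$ and $2q^a<l$. Take $M=1$, $l_1=l$, $l_2=l-q^a-1$ and
$d_1=\lceil\Omega_l\rceil$. The price is at most $3q^a\Omega_l$, so the
principle fails. If instead this ratio is bounded, then
$\Omega_{l+1}\ll\Omega_l$, and (b) holds. To see this, let
$q^l\le x<q^{l+1}$ and take the largest $a\ge0$ with $q^a\le N$ and
$2q^a<l$. Then $N\ll q^a$, so $\omega(Nx)\ll\Omega_{l+a}\ll N\omega(x)$.

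Now suppose (a) fails. Then the finite intervals
$I_s=\{j:2^s\le\Omega_j<2^{s+1}\}$ have unbounded lengths. Choose $s_\nu$
with $\#I_{s_\nu}\to\infty$. By a diagonal argument we may assume that, for
each integer $u\ge0$, the sequence $\#I_{s_\nu+u}$ is bounded or tends to
$\infty$. Let $Z$ be the set of $u$ of the second kind, so $0\in Z$. We
take all $d_i=0$. Once $a$ and $M$ are fixed, so is the price, and for
large $\nu$ the relays below are properly spaced and have price less than
their start.

If $Z=\{u_0<u_1<\cdots\}$ is infinite with bounded gaps, take $a=1$, any
$M$, and $l_{M+1-i}=\min I_{s_\nu+u_i}$ for $0\le i\le M$. The ratios
$\Omega_{l_i}/\Omega_{l_{i+1}}$ are bounded independently of $M$, and the
end is at least $2^{M-2}$ times the start.

Otherwise, for each $t$ there is a $u\in Z$ with $u+1,\dots,u+t\notin Z$.
Choose $a$ larger than $\sum_{i=1}^t\#I_{s_\nu+u+i}$ for all $\nu$. Take
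$M=1$, and let $l_1$ and $l_2$ be the endpoints of $I_{s_\nu+u}$. Then
$\Omega_{l_1}\le2\Omega_{l_2}$, and the end is at least $2^t$ times the
start. In both cases the principle fails.
\end{proof}

\begin{theorem}\label{inter}
For every unbounded weight $\omega$, the digit principle fails for
$C_{(\omega)}$. In particular it fails for $C^\infty$ functions and for
entire functions.
\end{theorem}

\begin{proof}
By Lemmas \ref{matrix}(iii) and \ref{relay}, it suffices to find a sequence
of relays on disjoint intervals with ${\rm price}\ll{\rm end}$ and
${\rm start}/{\rm end}\to0$, such that for each $\lambda$ there is a $\mu$
with
\begin{equation}\label{beur}
d_i\ge\lambda\Omega_{l_i}-\mu\Omega_{l_{i+1}}
\end{equation}
for every $i$ and every relay.

If $\Omega_{l+1}/\Omega_l\to\infty$ along some sequence of $l$, take
$a=M=1$, $l_1=l$, $l_2=l-q-1$ and $d_1=\lceil\Omega_{l+1}\rceil$ along a
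sparse subsequence. For each $\lambda$, all but finitely many of these
relays satisfy (\ref{beur}) with $\mu=0$. The other conditions are clear.

Otherwise $\Omega_{l+1}\ll\Omega_l$. We build one relay for each $M$, with
$a=1$. Choose $l_{M+1}$ beyond the earlier relays. For $i=M,\dots,1$ let
$l_i$ be the least integer greater than $l_{i+1}+N_i$ with
$$
\Omega_{l_i}\ge2^i(i+3)N_{i+1}\Omega_{l_{i+1}},
$$
and put $d_i=\lceil i\,\Omega_{l_i}\rceil$. By minimality,
$\Omega_{l_i}/\Omega_{l_{i+1}}$ has a bound depending on $i$ but not on
$M$. This gives (\ref{beur}) for $i<\lambda$, and the choice of $d_i$ gives
it for $i\ge\lambda$. Since $N_{i+1}(d_{i+1}+1)\le2^{-i}\Omega_{l_i}$, the
price is at most $(3q+1)\Omega_{l_1}$. The start is at most
$2^{1-M}\Omega_{l_1}$.
\end{proof}

\section{Examples}

We first apply Corollary \ref{cr} to a basis that does not consist of
polynomials. Jeong \cite{jeong1} showed that the shifts
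$$
\Sh_j\Bigl(\sum x_i\pi^i\Bigr)=\sum_{i\ge0}x_{j+i}\pi^i\qquad(x_i\in\FF)
$$
are an orthonormal basis of $L$.

\begin{theorem}
Let $0\le r<q$. A function $\sum a_n\Sh_{[n]}$ lies in $C^r$ if and only if
$n^r|a_n|\to0$. This is false for every $r\ge q$.
\end{theorem}

\begin{proof}
From $x_j=\Sh_j-\pi\Sh_{j+1}$ we get
$$
(\Sh_k^q-\Sh_k)/\pi=(\pi^{q-1}-1)\sum_{i\ge0}\pi^{qi}\Sh_{k+1+i}.
$$
So if $F_j=\sum\gamma_{jk}\Sh_k$, then
$$
F_{j+1}=\sum_k\frac{\gamma_{jk}^q-\gamma_{jk}}{\pi}\Sh_k
+(\pi^{q-1}-1)\sum_{k,i}\gamma_{jk}^q\pi^{qi}\Sh_{k+1+i}.
$$
Starting from $F_0=\Sh_0$, induction gives $v(\gamma_{jt})=q(t-j)$ for
$t\ge j\ge1$. Indeed, in the coefficient of $\Sh_t$ above with $t\ge j+1$,
the term $k=j$ of the second sum has strictly the least valuation. In
particular the polynomial $F_1$ is not in $C^r(\Sh)$ when $r\ge q$.

Let $r<q$, and let $W$ be the Banach space of row vectors with
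$q^{rj}|a_j|\to0$. The part of $(\gamma_{jk})$ with $k\le j$ is triangular
over $\OO$ with unit diagonal, so it is an isometric automorphism of $W$.
The remaining part maps $W$ to $W$ with norm at most $q^{r-q}<1$. Hence
$(\gamma_{jk})$ is an automorphism of $W$. This says
$C^r(\Sh)\cap L=C^r\cap L$, and Corollary \ref{cr} applies.
\end{proof}

Finally, let $K$ be a local field of characteristic $0$, with uniformizer
$\pi$ and residue field $\FF$. Define $F_j$ by (\ref{fermat}), and use the
$F_{[n]}$ to define $C^r$. The closed span $L$ of the $F_j$ is a substitute
for the linear functions. The map $x\mapsto(\overline F_j(x))_j$ is a
homeomorphism from $\OO$ to a product of copies of $\FF$. So the residual
spaces are the same as in characteristic $p$, and the digit extension of
any orthonormal basis of $L$ is still an orthonormal basis of $C$. Thus the
digit principle makes sense here, and it holds for $C^0$.

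\medskip
\noindent{\bf Example.}
In characteristic $0$ it fails for $C^r$ for every $r>0$. The integer
$\kappa=2+(-2)^q$ is nonzero and divisible by $p$. Choose an integer
$c\ge3$ with $rc\ge v(\kappa)$, and put $W_i=F_{ci}+F_{ci+1}-2F_{ci+2}$.
Let $e_j=F_j-W_{i+1}$ for $ci\le j\le ci+2$, and $e_j=F_j$ for all other
$j$. Then also $W_i=e_{ci}+e_{ci+1}-2e_{ci+2}$. Both transition matrices
are therefore integral and banded, so $C^r(e)\cap L=C^r\cap L$.

Expand $W_i^q$ in $e_{ci},e_{ci+1},e_{ci+2}$, and eliminate the three $q$th
powers using $(e_j+W_{i+1})^q=F_j^q\in L$. This gives
$$
W_i^q=\ell_i+h_i-\kappa W_{i+1}^q .
$$
Here $\ell_i$ is in the unit ball of $L$, and $h_i$ is an integer
combination of $e_{[n]}$ for which $s(n)=q$ and the least place of $n$ is
in $[ci,ci+2]$. The coefficient of $e_{ci}^{q-1}e_{c(i+1)}$ in $h_i$ is
$-q$. So its coefficient in $W_0^q=\sum(-\kappa)^i(\ell_i+h_i)$ has
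valuation $v(q)+iv(\kappa)$, while its index exceeds $q^{ci}$. Hence the
polynomial $W_0^q$ is not in $C^r(e)$.

\end{document}
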